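\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\uuPic}{\mathbf{Pic}}
\newcommand{\TwoFun}{2\text{-}\mathrm{Fun}}
\DeclareMathOperator{\Mext}{Mext}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Pic}{Pic}
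\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\sVect}{sVec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\alt}{alt}

\begin{document}

\title[The K\"unneth formula via centralizers]{The K\"unneth formula for minimal non-degenerate extensions via centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nikshych's K\"unneth formula for the group of minimal non-degenerate extensions of $\Rep(G)\bt\E$, where $G$ is a finite group and $\E$ is a symmetric fusion category. Both components of the isomorphism are de-equivariantized centralizers, and injectivity comes from M\"uger's factorization theorem. We also simplify the computation of the filtration factors of the group of minimal extensions of a pointed super-Tannakian category.
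\end{abstract}

\maketitle

\section{Introduction}

A fusion subcategory $\B$ of a braided fusion category $\C$ has a {\em centralizer} $\B'$, formed by the objects whose double braiding with every object of $\B$ is the identity. M\"uger \cite{Mu1} showed that centralizers behave like orthogonal complements. In particular, a non-degenerate subcategory splits off: $\C\cong\B\bt\B'$.

A {\em minimal extension} of a symmetric fusion category $\E$ is a braided embedding of $\E$ into a non-degenerate category in which $\E'=\E$. Lan, Kong, and Wen \cite{LKW} made the equivalence classes of these into an abelian group $\Mext(\E)$. The basic examples are $\Mext(\Rep(G))\cong H^3(G,\kk^\times)$ and $\Mext(\sVect)\cong\ZZ_{16}$ \cite{Kit,LKW}. Minimal extensions are related to Witt groups and supercohomology in \cite{JOY,JR,OY}, and to invertible fermionic phases in \cite{ABK,BCHM}.

The purpose of this paper is to give a simpler proof of Nikshych's K\"unneth formula \cite[Theorem 3.8]{N}: for every finite group $G$ and every symmetric fusion category $\E$,
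\begin{equation}\label{intro}
\Mext(\Rep(G)\bt\E)\cong\Mext(\E)\times\TwoFun(G,\uuPic(\E)).
\end{equation}
The last factor is the group of classes of monoidal $2$-functors from $G$ to the $2$-categorical Picard group of $\E$. As in \cite{N}, we use the standard dictionary \cite{DN2,ENO} to regard its elements as central $G$-graded extensions of $\E$.

In Section~\ref{sec Kunneth} we show that an isomorphism \eqref{intro} is given by the formula
\begin{equation}\label{intro map}
\C\longmapsto\big((\Rep(G)')_R,\ (\E')_R\big),
\end{equation}
where the subscript denotes modules over the algebra $R$ of functions on $G$. One computation shows that both components are multiplicative. If the second component is trivial, then $\E'$ contains the non-degenerate category $\Z(\Vect_G)$, which splits off. This gives injectivity. Surjectivity follows by evaluating \eqref{intro map} on two families of examples.

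The first component of \eqref{intro map} and the two families are taken from \cite{N}. The new step is to use the second component, which is defined on the whole group and involves no choices. The proof in \cite{N} instead studies the kernel of the first component through monoidal $2$-functors $G\to\uuPic(\Z(\E))$, and has to factor these through $\uuPic(\E)$. This requires the equivalence between invertible module categories and braided autoequivalences of $\Z(\E)$ \cite{ENO}, the characterization of the autoequivalences coming from $\E$-module categories \cite{DN1}, and the description of centers of graded fusion categories \cite{GNN}. We need neither the factorization nor any of these three theorems.

Two earlier ideas are close to our argument. For $\E=\sVect$, the description of fermionic phases by graded extensions of $\E$ itself is familiar in physics \cite{ABK,CBYG}. The combination of M\"uger's theorem with centralizers in Drinfeld centers was used by Ostrik and Yu \cite{OY} to construct minimal extensions.

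In Section~\ref{sec pointed} we recover the other general result of \cite{N}, the factors of the filtration
\begin{equation}\label{filtration}
\Mext_{triv}(\E)\subset\Mext_{pt}(\E)\subset\Mext_{int}(\E)\subset\Mext(\E)
\end{equation}
for a pointed super-Tannakian category $\E$. We find the two lower factors directly from quadratic forms, in the spirit of the Tannakian case \cite{DS,MN}, without braided Picard groups or fourth abelian cohomology. The two upper factors follow from \eqref{intro} by induction.

\section{Preliminaries}

The ground field $\kk$ is algebraically closed of characteristic $0$, and $\dim$ denotes the Frobenius--Perron dimension. Our general references are \cite{DGNO,EGNO}. Throughout, $G$ is a finite group and $\T=\Rep(G)$.

\subsection{Centralizers and dimensions}\label{prelim dim}

Let $\B$ be a fusion subcategory of a non-degenerate braided fusion category $\C$. Then
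\begin{equation}\label{dimension}
\dim(\B)\dim(\B')=\dim(\C).
\end{equation}
{\em M\"uger's factorization theorem} says that if $\B$ is non-degenerate, then so is $\B'$, and the tensor product $\B\bt\B'\to\C$ is a braided equivalence. See \cite{Mu1} and \cite[Theorems 3.13, 3.14]{DGNO}. The center $\Z(\A)$ of a fusion category $\A$ is non-degenerate of dimension $\dim(\A)^2$.

By rigidity, a tensor functor $F$ between fusion categories is fully faithful if and only if $\Hom(\be,F(X))=0$ for all simple $X\not\cong\be$. A fully faithful tensor functor between fusion categories of equal dimension is an equivalence. The non-zero components of a graded fusion category all have the same dimension.

\subsection{Modules over \'etale algebras}\label{prelim etale}

We follow \cite[Section 3]{DMNO}. Let $K$ be a connected \'etale algebra in a braided fusion category $\B$ with braiding $c$. We give a left $K$-module $(M,\lambda)$ the right action $\lambda\,c_{M,K}$. The $K$-modules then form a fusion category $\B_K$ of dimension $\dim(\B)/\dim(K)$. The free module functor $Q(X)=K\ot X$ lifts to a braided functor $\widetilde Q:\B\to\Z(\B_K)$, with half-braiding
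\begin{equation}\label{half}
Q(X)\ot_K M\cong X\ot M\xrightarrow{\ c_{X,M}\ }M\ot X\cong M\ot_K Q(X).
\end{equation}

For an automorphism $\alpha$ of $K$, a module is {\em $\alpha$-twisted} if
\begin{equation}\label{twisted}
\lambda\,c_{M,K}\,c_{K,M}=\lambda\,(\alpha\ot\id_M).
\end{equation}
Both sides are left actions of $K$, so this condition can be tested on subalgebras that generate $K$. The $\id$-twisted modules are called {\em local}. They form a fusion subcategory $\B_K^0$ with braiding induced by $c$.

If $L\subset K$ is an \'etale subalgebra, then $K$ is an \'etale algebra in $\B_L^0$, and $(\B_L^0)_K$ is the fusion subcategory of $\B_K$ formed by the modules that are local over $L$. When $\alpha$ is the identity on $L$, condition \eqref{twisted} has the same meaning in both categories, since the braiding of $\B_L^0$ is induced by $c$.

\subsection{De-equivariantization}\label{prelim deeq}

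A $G$-grading on a fusion category $\A$ gives a braided functor $\iota:\T\to\Z(\A)$. It sends $V$ to $\underline V\ot\be$, where $\underline V$ is the underlying vector space, and the half-braiding with objects of $\A_g$ is the action of $g^{-1}$ on $\underline V$. If the grading is faithful, then $\iota$ is fully faithful.

Let $R\in\T$ be the algebra of functions on $G$, with $G$ acting by left translations. It has idempotents $\delta_x$, $x\in G$, and automorphisms $(r_gf)(x)=f(xg)$. The functor $M\mapsto\delta_eM$ identifies $\T_R$ with $\Vect$ and $Q(V)$ with $\underline V$.

If a braided fusion category $\B$ contains $\T$, then $\B_R$ is $G$-graded, and $(\B_R)_g$ consists of the $r_g$-twisted modules. Equivalently, the grading is characterized by
\begin{equation}\label{grading}
\widetilde Q|_\T=\iota.
\end{equation}
(To pass between the two descriptions, compose \eqref{half} with the matrix coefficients $V\to R$, $v\mapsto(x\mapsto\xi(x^{-1}v))$, for $\xi\in V^*$.) The trivial component is $\B_R^0=(\T')_R$. It is non-degenerate if $\B$ is. See \cite{Kir,Mu2} and \cite[Section 4.4]{DGNO}.

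\subsection{The group of minimal extensions}

Let $\E$ be a symmetric fusion category. The right adjoint of $\ot:\E\bt\E\to\E$ sends $\be$ to a connected \'etale algebra $L_\E$. There is an equivalence $(\E\bt\E)_{L_\E}\cong\E$ under which the free module functor becomes $\ot$. The product in $\Mext(\E)$ is \cite{LKW}
\[
\C_1\boxdot\C_2=(\C_1\bt\C_2)^0_{L_\E},
\]
with $X\in\E$ embedded as $L_\E\ot(X\bt\be)\cong L_\E\ot(\be\bt X)$. The unit is $\Z(\E)$. Minimal extensions are taken up to braided equivalences that commute with the embeddings up to a tensor isomorphism. By \eqref{dimension}, a non-degenerate category containing $\E$ is a minimal extension exactly when its dimension is $\dim(\E)^2$.

\subsection{The group of central extensions}\label{prelim central}

A {\em central $G$-extension} of $\E$ is a faithfully $G$-graded fusion category $\A$ with $\A_e=\E$, together with a braided lift $\E\to\Z(\A)$ of the inclusion. Let $\Ex(G,\E)$ be the set of such extensions up to graded tensor equivalences compatible with the lifts.

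The components $\A_g$ are invertible $\E$-module categories. The tensor product and the associator of $\A$ make $g\mapsto\A_g$ a monoidal $2$-functor, and this gives a bijection
\begin{equation}\label{dictionary}
\Ex(G,\E)\cong\TwoFun(G,\uuPic(\E)),
\end{equation}
see \cite[Theorem 7.12]{ENO} and \cite[Theorem 8.13]{DN2}. The group law on the right is the pointwise product $\bt_\E$. On the left it becomes
\begin{equation}\label{product}
\A^1\boxdot\A^2=\bigoplus_{g\in G}\,(\A^1_g\bt\A^2_g)_{L_\E},
\end{equation}
with unit $\Vect_G\bt\E$, as noted in \cite{DN2,N}. Indeed, the free $L_\E$-module functor is a tensor functor, and on $\A^1_g\bt\A^2_g$ it is the universal balanced functor to $\A^1_g\bt_\E\A^2_g$ (cf.\ \cite[Section 2.5]{DNO}). So the tensor product and the associator of \eqref{product} are induced factor by factor from those of $\A^1$ and $\A^2$. This is the definition of the pointwise product.

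\section{Centralizers and the K\"unneth formula}\label{sec Kunneth}

In this section $\E$ is any symmetric fusion category and $d=\dim(\E)$.

\subsection{Two centralizers}

Let $\C$ be a minimal extension of $\T\bt\E$. The centralizers $\T'$ and $\E'$ in $\C$ both contain $\T\bt\E$. Hence
\[
\D(\C):=(\T')_R\qquad\text{and}\qquad\A(\C):=(\E')_R
\]
are fusion subcategories of $\C_R$ containing $(\T\bt\E)_R$. We identify the latter with $\E$ by means of $Q$.

\begin{lemma}\label{defined}
$\D(\C)$ is a minimal extension of $\E$, and $\A(\C)$, with the lift $\widetilde Q|_\E$, is a central $G$-extension of $\E$.
\end{lemma}

\begin{proof}
Since $\dim(\C)=|G|^2d^2$, formula \eqref{dimension} gives $\dim\D(\C)=d^2$ and $\dim\A(\C)=|G|d$. The category $\D(\C)$ is non-degenerate, so it is a minimal extension. By minimality of $\C$ we have $\T'\cap\E'=\T\bt\E$. Thus the trivial component of $\A(\C)$ is $\E$, and the dimension of $\A(\C)$ shows that its grading is faithful.
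\end{proof}

\begin{lemma}\label{hom}
For minimal extensions $\C_1,\C_2$ of $\T\bt\E$ we have
\[
\D(\C_1\boxdot\C_2)\cong\D(\C_1)\boxdot\D(\C_2),\qquad
\A(\C_1\boxdot\C_2)\cong\A(\C_1)\boxdot\A(\C_2).
\]
\end{lemma}

\begin{proof}
Put $\C=\C_1\boxdot\C_2=(\C_1\bt\C_2)^0_L$, where $L=L_\T\ot L_\E$. Here $L_\T\subset R\bt R$ is the algebra of functions on $(G\times G)/\Delta$, with $\Delta$ the diagonal subgroup. The equivalence $(\T\bt\T)_{L_\T}\cong\T$ takes the fiber over the base point. Therefore the algebra $R\in\C$ and its automorphism $r_g$ are represented in $\C_1\bt\C_2$ by
\[
K=(R\bt R)\ot L_\E\qquad\text{and}\qquad\alpha_g=(r_g\bt r_g)\ot\id.
\]
Since $\alpha_g$ is the identity on $L$, an $\alpha_g$-twisted $K$-module is automatically local over $L$. So $(\C_R)_g$ is the category of all $\alpha_g$-twisted $K$-modules in $\C_1\bt\C_2$. Testing \eqref{twisted} on $R\bt\be$, $\be\bt R$, and $L_\E$, we get
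\begin{equation}\label{component}
(\C_R)_g=\big\{\text{$L_\E$-modules in $((\C_1)_R)_g\bt((\C_2)_R)_g$ that are local over $L_\E$}\big\}.
\end{equation}
For $g=e$ this is the first equivalence.

For $Y\in\E\bt\E$ and $M\in\C$, the isomorphism $(L\ot Y)\ot_LM\cong Y\ot M$ identifies the double braiding in $\C$ with that in $\C_1\bt\C_2$. Thus $M$ centralizes $\E\subset\C$ if and only if its underlying object centralizes $\E\bt\E$, that is, lies in $\E'\bt\E'\subset\C_1\bt\C_2$. For such objects locality over $L_\E$ is automatic. So \eqref{component} restricts to
\[
\A(\C)_g=\big(\A(\C_1)_g\bt\A(\C_2)_g\big)_{L_\E},
\]
which is the second equivalence.

These identifications respect all the structure. On each side the tensor product is $\ot_K$, an object $X\in\E$ is embedded as $K\ot(X\bt\be)$, and the braiding or half-braiding is induced by the braiding of $\C_1\bt\C_2$.
\end{proof}

\subsection{The image and the kernel of $\C\mapsto\A(\C)$}

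\begin{lemma}\label{image}
If $\A$ is a central $G$-extension of $\E$, then $\Z(\A)$ is a minimal extension of $\T\bt\E$ and $\A(\Z(\A))\cong\A$.
\end{lemma}

\begin{proof}
Let $F:\Z(\A)\to\A$ be the forgetful functor. The subcategories $\iota(\T)$ and $\E$ of $\Z(\A)$ centralize each other because $\E$ lies in degree $e$. This gives a braided functor $\T\bt\E\to\Z(\A)$. Suppose that $V\in\T$ and $X\in\E$ are simple and $\iota(V)\ot X$ contains $\be$. Applying $F$ gives $X\cong\be$, and then $V\cong\be$. So the functor is fully faithful, and $\Z(\A)$ is a minimal extension because its dimension is $|G|^2d^2$.

For $M\in\Z(\A)_R$ put $P(M)=\delta_eF(M)$. Since $F(R)$ is a multiple of $\be$, the morphism $F(c_{M,R})$ is the flip. Hence the left and right actions of each $\delta_x$ on $F(M)$ agree, and
\[
F(M\ot_RN)=\bigoplus_{x\in G}\delta_xF(M)\ot\delta_xF(N).
\]
Taking the summand $x=e$ makes $P:\Z(\A)_R\to\A$ a tensor functor with $PQ\cong F$. By naturality, $P$ carries the half-braiding \eqref{half} of $Q(X)$ with $M$ to the half-braiding of $X\in\Z(\A)$ with $P(M)$.

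Taking $X\in\T$ and using \eqref{grading}, we see that $P$ preserves degrees. Taking $X\in\E$, we see that $P$ is the identity on $\E$ and respects its lifts to the centers. The restriction $P:\A(\Z(\A))\to\A$ is graded and is the identity in degree $e$, so it is fully faithful by the criterion of Section~\ref{prelim dim}. Both categories have dimension $|G|d$, so it is an equivalence of central extensions.
\end{proof}

For a minimal extension $\D$ of $\E$, the category $\Z(\Vect_G)\bt\D$ is a minimal extension of $\T\bt\E$ in which $\T'=\T\bt\D$ and $\E'=\Z(\Vect_G)\bt\E$. The case $\E=\Vect$ of Lemma~\ref{image} gives $\Z(\Vect_G)_R\cong\Vect_G$. Hence
\begin{equation}\label{split}
\D(\Z(\Vect_G)\bt\D)\cong\D,\qquad\A(\Z(\Vect_G)\bt\D)\cong\Vect_G\bt\E.
\end{equation}

\begin{lemma}\label{kernel}
If $\A(\C)\cong\Vect_G\bt\E$ as a central extension, then $\C\cong\Z(\Vect_G)\bt\D(\C)$ as a minimal extension of $\T\bt\E$.
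\end{lemma}

\begin{proof}
We first show that the braided functor $\widetilde Q:\E'\to\Z(\A(\C))$ is an equivalence onto the centralizer of $\E$ (cf.\ \cite[Corollary 4.6]{DNO}). Let $X\in\E'$ be simple with $\Hom(\be,\widetilde Q(X))\neq0$. Then $\Hom_\C(\be,R\ot X)=\Hom_R(R,Q(X))\neq0$, so $X\in\T$. But $\widetilde Q|_\T=\iota$ is fully faithful, so $X\cong\be$. Thus $\widetilde Q$ is fully faithful. Its image centralizes $\E$ and has dimension $|G|^2d$, so by \eqref{dimension} it is the whole centralizer.

By hypothesis, $\Z(\A(\C))\cong\Z(\Vect_G)\bt\Z(\E)$, with $\T$ in the first factor and $\E$ in the second. The first factor centralizes $\E$, so it is the image of a subcategory $\B$ with $\T\subset\B\subset\E'$. Moreover, $\B\cong\Z(\Vect_G)$ as a minimal extension of $\T$. M\"uger's theorem gives $\C\cong\B\bt\B'$, where $\B'$ is non-degenerate of dimension $d^2$ and contains $\E$. Finally, $\B'\cong\D(\C)$ by \eqref{split}.
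\end{proof}

\subsection{The K\"unneth formula}

\begin{theorem}\label{Kunneth}
For every finite group $G$ and every symmetric fusion category $\E$, the map $\Phi(\C)=(\D(\C),\A(\C))$ is a group isomorphism
\[
\Mext(\Rep(G)\bt\E)\xrightarrow{\ \sim\ }\Mext(\E)\times\Ex(G,\E)\cong\Mext(\E)\times\TwoFun(G,\uuPic(\E)).
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{defined} and~\ref{hom}, $\Phi$ is a homomorphism. By Lemma~\ref{kernel}, every element of its kernel equals $\Z(\Vect_G)\bt\Z(\E)$, so $\Phi$ is injective. Its image contains the first factor by \eqref{split} and projects onto the second by Lemma~\ref{image}, so $\Phi$ is surjective.
\end{proof}

\begin{remark}
It is known that $\D(\Z(\A))\cong\Z(\E)$ \cite{GNN}, although we do not use this. Consequently $\Phi^{-1}(\D,\A)=(\Z(\Vect_G)\bt\D)\boxdot\Z(\A)$, which is the map constructed in \cite{N}.
\end{remark}

\section{Minimal extensions of a pointed super-Tannakian category}\label{sec pointed}

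Let $A$ be a finite abelian group, written additively, and let $t\in A$ have order $2$. Write $\langle\phi,a\rangle$ for the value of $\phi\in\hA=\Hom(A,\kk^\times)$ at $a\in A$. Let $\E=\Rep(A,t)$ be the pointed symmetric category with simple objects $\phi\in\hA$ and self-braidings $\langle\phi,t\rangle$. It is called {\em split} if $\langle t\rangle$ is a direct summand of $A$, that is, if $t\notin2A$.

A category of modules over a connected \'etale algebra in a pointed or integral braided category has the same property. Indeed, simple modules are summands of free ones, and their dimensions are algebraic integers, which are rational when the ambient category is integral. Hence the pointed and the integral minimal extensions form subgroups $\Mext_{pt}(\E)\subset\Mext_{int}(\E)$. A pointed extension is {\em trivial} if $\hA$ is a direct summand of its group of invertible objects. This defines the filtration \eqref{filtration} of \cite{N}.

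\subsection{Trivial and pointed extensions}

Pointed braided fusion categories, with braided functors taken up to isomorphism, are equivalent to finite abelian groups with quadratic forms \cite{JS}, \cite[Proposition 2.41]{DGNO}. For a quadratic form $q$ put $b(m,m')=q(m+m')/(q(m)q(m'))$. A pointed minimal extension of $\E$ is then the same as an extension of abelian groups
\[
0\to\hA\to M\xrightarrow{\ \pi\ }A\to0
\]
with a quadratic form $q:M\to\kk^\times$ satisfying
\begin{equation}\label{q}
q(m+\phi)=q(m)\,\langle\phi,\pi(m)+t\rangle,\qquad m\in M,\ \phi\in\hA.
\end{equation}
Indeed, given a minimal extension, define $\pi$ by $b(\phi,m)=\langle\phi,\pi(m)\rangle$. It is onto by non-degeneracy and has kernel $\hA$ by minimality. Conversely, \eqref{q} forces $q$ to be non-degenerate.

The algebra $L_\E$ is supported on the subgroup $N=\{(\phi,-\phi)\}$ of $M_1\times M_2$. So the product of two pointed extensions is $N^\perp/N$, which is the Baer sum with the form $q_1q_2$. We obtain a homomorphism
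\begin{equation}\label{to Ext}
\Mext_{pt}(\E)\to\Ext(A,\hA),\qquad(M,q)\mapsto M,
\end{equation}
with kernel $\Mext_{triv}(\E)$.

\begin{proposition}\label{triv}
$\Mext_{triv}(\E)$ is isomorphic to the cokernel of
\[
\kappa^t:\Hom(A,\hA)\to\Quad(A,\kk^\times),\qquad\kappa^t(Z)(a)=\langle Z(a),a+t\rangle.
\]
\end{proposition}

\begin{proof}
Restriction to $A$ is a bijection from the forms on $\hA\oplus A$ satisfying \eqref{q} to all quadratic forms on $A$, and it is compatible with products. By \eqref{q}, changing the splitting by $Z$ multiplies the restriction by $\kappa^t(Z)$.
\end{proof}

Let $\eps$ be the involution of $\Ext(A,\hA)$ given by $M\mapsto\widehat M$. An isomorphism of extensions $M\to\widehat M$ is the same as a bicharacter $\beta$ of $M$ with
\begin{equation}\label{beta}
\beta(\phi,m)=\beta(m,\phi)=\langle\phi,\pi(m)\rangle.
\end{equation}
So $M$ lies in the fixed subgroup $\Ext(A,\hA)^\eps$ exactly when such a $\beta$ exists. In that case, for $x\in A_2=\{x\in A\mid 2x=0\}$ and a lift $\tilde x\in M$, put
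\[
\theta^t_M(x)=\langle2\tilde x,\,x+t\rangle.
\]
This is independent of the lift, is multiplicative under Baer sums, and equals $1$ at $x=t$. It is a character of $A_2$, because $\langle2\tilde x,y\rangle=\beta(\tilde x,\tilde y)^2=\langle2\tilde y,x\rangle$ is a sign for $x,y\in A_2$. We thus have a homomorphism
\[
\theta^t:\Ext(A,\hA)^\eps\to\Hom(A_2/\langle t\rangle,\kk^\times).
\]

\begin{proposition}\label{pt}
The image of \eqref{to Ext} is $\Ker(\theta^t)$.
\end{proposition}

\begin{proof}
If $q$ satisfies \eqref{q}, then $b$ satisfies \eqref{beta}. Moreover, for $x\in A_2$,
\[
\langle2\tilde x,t\rangle=q(2\tilde x)=q(\tilde x)^4=b(2\tilde x,\tilde x)=\langle2\tilde x,x\rangle,
\]
so $\theta^t_M=1$.

Conversely, suppose that $\beta$ satisfies \eqref{beta} and $\theta^t_M=1$. Write $A=\bigoplus_i\langle e_i\rangle$ with $e_i$ of order $n_i$. Choose lifts $m_i\in M$ of the $e_i$ and put $\phi_i=n_im_i\in\hA$. Then $M$ is the quotient of $\hA\oplus\bigoplus_i\ZZ u_i$ by the elements $\rho_i=n_iu_i-\phi_i$, via $u_i\mapsto m_i$. Choose square roots $q_i$ of $\beta(m_i,m_i)$ and define a quadratic form on the larger group by
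\[
q\Big(\phi+\sum_ik_iu_i\Big)=\Big\langle\phi,\ t+\sum_ik_ie_i\Big\rangle\prod_iq_i^{k_i^2}\prod_{i<j}\beta(m_i,m_j)^{k_ik_j}.
\]
By \eqref{beta}, $b(u_i,u_j)^{n_i}=\langle\phi_i,e_j\rangle$ for all $i,j$. Hence each $\rho_i$ lies in the radical of $b$, and $q(\rho_i)=q_i^{n_i^2}\langle\phi_i,t\rangle$ is a sign. If $n_i$ is odd, we make it $1$ by changing the sign of $q_i$ if necessary. If $n_i$ is even, then
\[
q(\rho_i)=\langle\phi_i,\tfrac{n_i}{2}e_i+t\rangle=\theta^t_M(\tfrac{n_i}{2}e_i)=1.
\]
So $q$ descends to $M$, where it satisfies \eqref{q}.
\end{proof}

\subsection{Integral and general extensions}

Normalize dimensions in an invertible $\E$-module category so that the squared dimensions of its simple objects add up to $\dim(\E)$. Let $\Pic_{int}(\E)$ consist of the classes for which all dimensions are integers. We use Carnovale's computation of the Picard group \cite{C}, in the form recalled in \cite[Section 2.1]{N}:
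\begin{equation}\label{Carnovale}
\Pic_{int}(\E)\cong\Hom({\wedge}^2A,\kk^\times),\qquad
\Pic(\E)=\begin{cases}\Pic_{int}(\E)\times\ZZ_2&\text{if $\E$ is split,}\\ \Pic_{int}(\E)&\text{otherwise.}\end{cases}
\end{equation}

Splitting off one cyclic factor at a time is used in \cite{N} to compute the order of $\Mext_{int}(\E)/\Mext_{pt}(\E)$. The next lemma shows that it also gives the group structure of both upper factors.

\begin{lemma}\label{step}
If $G$ is cyclic, then
\begin{align*}
\frac{\Mext_{int}(\T\bt\E)}{\Mext_{pt}(\T\bt\E)}&\cong\frac{\Mext_{int}(\E)}{\Mext_{pt}(\E)}\times\Hom(G,\Pic_{int}(\E)),\\
\frac{\Mext(\T\bt\E)}{\Mext_{int}(\T\bt\E)}&\cong\frac{\Mext(\E)}{\Mext_{int}(\E)}\times\frac{\Hom(G,\Pic(\E))}{\Hom(G,\Pic_{int}(\E))}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\A$ be a central $G$-extension of $\E$. If $\A$ is integral, so is $\Z(\A)$, since the forgetful functor preserves dimensions. We claim that if $\A=\Vect_H^\omega$ is pointed, so is $\Z(\A)$. The subgroup $\hA\subset H$ lifts to $\Z(\A)$, so it is central. Since $H/\hA=G$ is cyclic, $H$ is abelian. The simple objects of $\Z(\A)$ supported at $h\in H$ are then the irreducible projective representations of $H$ for a cocycle with commutator $\alt(\omega)(h,-,-)$, where $\alt(\omega):{\wedge}^3H\to\kk^\times$ is the alternation of $\omega$ (see \cite{MN}). For $h\in\hA$ one of them is one-dimensional, so this commutator is trivial. Thus $\alt(\omega)$ factors through ${\wedge}^3G=0$, which proves the claim.

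Let $*$ stand for $pt$ or $int$, and let $\Ex_*\subset\Ex(G,\E)$ consist of the pointed or integral extensions, respectively. The group $\Phi(\Mext_*(\T\bt\E))$ lies in $\Mext_*(\E)\times\Ex_*$. It contains the first factor by \eqref{split}, and it projects onto the second by Lemma~\ref{image} and the previous paragraph. Hence
\begin{equation}\label{star}
\Phi(\Mext_*(\T\bt\E))=\Mext_*(\E)\times\Ex_*.
\end{equation}

Now consider the homomorphism
\[
p:\Ex(G,\E)\to\Hom(G,\Pic(\E)),\qquad\A\mapsto(g\mapsto\A_g).
\]
By definition, $\Ex_{int}$ is the preimage of $\Hom(G,\Pic_{int}(\E))$. The kernel of $p$ is $\Ex_{pt}$. Indeed, a component containing an invertible object is equivalent to $\E$. Conversely, a component equivalent to $\E$ has $|A|$ simple objects and dimension $|A|$, so they are all invertible.

Finally, $p$ is onto. A symmetric categorical group has a skeletal model with trivial associator \cite[Theorem 2.2]{JO}. So every homomorphism $G\to\Pic(\E)$ lifts to a monoidal functor into the $1$-truncation of $\uuPic(\E)$. The obstruction to lifting it further to a monoidal $2$-functor lies in $H^4(G,\kk^\times)$ \cite{DN2,ENO}, which is zero for cyclic $G$. The lemma now follows from \eqref{star} and Theorem~\ref{Kunneth}.
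\end{proof}

The following is \cite[Theorem 4.18]{N}. There the groups $\Hom(A,\hA)$, $\Ext(A,\hA)$, and $\Quad(A,\kk^\times)$ are written as $H^1(A,\hA)$, $H^2_{ab}(A,\hA)$, and $H^3_{ab}(A,\kk^\times)$.

\begin{theorem}\label{factors}
For $\E=\Rep(A,t)$ there are group isomorphisms
\begin{align*}
\Mext_{triv}(\E)&\cong\Coker(\kappa^t),\\
\Mext_{pt}(\E)/\Mext_{triv}(\E)&\cong\Ker(\theta^t),\\
\Mext_{int}(\E)/\Mext_{pt}(\E)&\cong\Hom({\wedge}^3A,\kk^\times),\\
\Mext(\E)/\Mext_{int}(\E)&\cong\begin{cases}\Hom(A,\ZZ_2)&\text{if $\E$ is split,}\\0&\text{otherwise.}\end{cases}
\end{align*}
\end{theorem}

\begin{proof}
The first two isomorphisms are Propositions~\ref{triv} and~\ref{pt}. We prove the other two by induction on $|A|$.

Suppose first that $A$ is a cyclic $2$-group. If $|A|=2$, then $\E=\sVect$. It has eight pointed extensions and eight non-integral (Ising) ones \cite{Kit,LKW}, as required. If $|A|>2$, then $\Pic(\E)=0$ by \eqref{Carnovale}. A minimal extension is $A$-graded by the double braiding with $\hA$, and its trivial component is $\E'=\E$. Its components are invertible $\E$-module categories, hence equivalent to $\E$. As in the proof of Lemma~\ref{step}, the extension is pointed, so both quotients vanish.

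In general, the element $t$ of order $2$ lies in a cyclic direct summand of the Sylow $2$-subgroup of $A$. So in the remaining cases we can write $A=G\times A_1$, with $G\neq0$ cyclic and $t\in A_1$. Then $\E=\Rep(G)\bt\Rep(A_1,t)$, and $\E$ is split if and only if $\Rep(A_1,t)$ is. Since ${\wedge}^3A\cong{\wedge}^3A_1\oplus(G\ot{\wedge}^2A_1)$, we have
\[
\Hom({\wedge}^3A,\kk^\times)\cong\Hom({\wedge}^3A_1,\kk^\times)\times\Hom\big(G,\Hom({\wedge}^2A_1,\kk^\times)\big).
\]
Also $\Hom(A,\ZZ_2)\cong\Hom(A_1,\ZZ_2)\times\Hom(G,\ZZ_2)$. Lemma~\ref{step} and \eqref{Carnovale}, applied to $\Rep(A_1,t)$, complete the induction.
\end{proof}

\end{document}
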